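\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}\newcommand{\dd}{\,\mathrm d}\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}\newcommand{\ini}{\mathrm{in}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal damping and nonlinear stability for active Brownian particle models}
\author{Claude}
\date{Autonomous unpublished manuscript}

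\begin{abstract}
We study the kinetic equation for active Brownian particles with density-dependent speed and rotational diffusion $\nu\ge0$, near a homogeneous state below the threshold for phase separation. For the linearized equation we prove that, for small $\nu$, the density decays like $(1+t)^{-3/2}\e^{-c\sqrt\nu t}$, with constants independent of $\nu$. This proves, in a stronger form, the enhanced dissipation estimate conjectured by Coti Zelati, Ertzbischoff and G\'erard-Varet. It also shows that the non-diffusive rate $t^{-1/2}$, which they expected to be sharp, is not. We then prove nonlinear stability in a Sobolev ball whose radius is independent of $\nu\ge0$. At $\nu=0$ this gives nonlinear Landau damping in finite regularity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, motivations and main statements}

Self-propelled particles that slow down in crowded regions can separate into a dense and a dilute phase without any attraction. This is known as motility-induced phase separation \cite{CT}. The present paper concerns the complementary regime, in which a nearly homogeneous population remains so. We determine its linear relaxation rates, and show that nonlinear stability does not rely on angular noise.

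\subsection{Active Brownian particle model}
For $x\in\T^2$, $\theta\in\T=\mathbb R/2\pi\Z$ and $e(\theta)=(\cos\theta,\sin\theta)$, we consider
\begin{equation}\label{NL}
\partial_tf+\mathrm{div}_x\big[f\,v(\rho)\,e(\theta)\big]=\nu\partial_\theta^2f,\qquad \rho=\int_0^{2\pi}f\dd\theta .
\end{equation}
Fix $\phi>0$ with $v(\phi)>0>v'(\phi)$. The linearization at $f^\star=\phi/2\pi$ is
\begin{equation}\label{LIN}
\partial_tf+v(\phi)\,e\cdot\nabla_xf+\frac{\phi v'(\phi)}{2\pi}\,e\cdot\nabla_x\rho=\nu\partial_\theta^2f .
\end{equation}
Its behaviour is governed by $\beta=-\phi v'(\phi)/v(\phi)>0$. Note that $\beta<1$ if and only if $\partial_\rho(\rho v)|_{\rho=\phi}>0$.

Coti Zelati, Ertzbischoff and G\'erard-Varet \cite{CEG} proved that, for small $\nu$, equation \eqref{LIN} is unstable if $\beta>1$ and stable if $\beta<1$. In the stable case, \cite[Theorem 1.4]{CEG} gives for the Fourier modes $k\neq0$
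\[
|\rho_k(t)|\lesssim(1+|k|t)^{-1/2}\|f_k^\ini\|_{H^1}\quad(\nu=0),\qquad
|\rho_k(t)|\lesssim(|k|/\nu)^{5/4}\e^{-\eta_0\nu t}\|f_k^\ini\|_{L^2}\quad(0<\nu\ll|k|).
\]
They expect the first bound to be essentially sharp even for smooth data. They conjecture that the second can be improved to $\nu^{-3/4}\e^{-c\sqrt\nu t}$ when $|k|=1$. They leave open the nonlinear problem, including well-posedness and the dependence on $\nu$ of the basin of attraction; see \cite[Remark 1.5 and Section 2.2]{CEG}.

\subsection*{Notation}
Constants, including those implicit in $\lesssim$ and $\simeq$, depend only on $v$ and $\phi$. We write $g_k$ for Fourier coefficients in $x$, and $|k|_+=1+|k|$. For a function $w$ of $\theta$ we set $w'=\partial_\theta w$, $\av w=\frac1{2\pi}\int w\dd\theta$ and $\|w\|^2=\av{|w|^2}$. On a time interval $I$, $L^pL^q$ stands for $L^p(I;L^q_\theta)$. We often use that $\sum_l|l|_+^{-\sigma}|k-l|_+^{-\sigma}\lesssim|k|_+^{-\sigma}$ for fixed $\sigma\geq3$.

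\subsection{Main statements}
Set $\lambda_{\nu,k}=\sqrt{\nu|k|}$ if $\nu\le|k|$, and $\lambda_{\nu,k}=|k|^2/\nu$ otherwise.

\begin{Thm}[Linear stability]\label{thmL}
Let $0<\beta<1$. There are $C,c>0$ such that, for all $\nu\ge0$, $k\ne0$ and $t\geq0$, solutions of \eqref{LIN} satisfy
\begin{align}
\|f_k(t)\|&\le C\e^{-c\lambda_{\nu,k}t}\|f_k^\ini\|,\label{L1}\\
|\rho_k(t)|&\le C(1+|k|t)^{-3/2}\e^{-c\sqrt{\nu|k|}\,t}\|f_k^\ini\|_{H^2}\qquad\text{if }\nu\le|k|.\label{L2}
\end{align}
If $\nu=0$, one also has $|\rho_k(t)|\le C(1+|k|t)^{-1}\|f^\ini_k\|_{H^1}$. The exponent $3/2$ in \eqref{L2} cannot be increased. As $\nu/|k|\to0$, the order of the rate in \eqref{L1} cannot be improved with a uniform constant $C$.
\end{Thm}

For the nonlinear result, let $\bar f^\ini(\theta)$ be the spatial average of the datum, and let $\bar f(t)=\e^{\nu t\partial_\theta^2}\bar f^\ini$.

\begin{Thm}[Nonlinear stability]\label{thmNL}
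Let $v$ be smooth near $\phi$ and let $0<\beta<1$. There are absolute constants $s\in\mathbb N$ and $\kappa>0$, and constants $\eps_0,C,c>0$ independent of $\nu$, with the following property. Let $\nu\ge0$, let $f^\ini$ have mean value $f^\star$ on $\T^2\times\T$, and assume
\[
\eps:=\|f^\ini-f^\star\|_{H^{2s}(\T^2\times\T)}\le\eps_0 .
\]
Then \eqref{NL} has a unique global solution $f\in L^\infty_{\rm loc}([0,\infty);H^{2s})$, and
\begin{align}
\|f(t)-\bar f(t)\|_{L^\infty_\theta H^s_x}&\le C\eps\,\e^{-c\min(\nu^{1/2},\,\nu^{-1})t},\label{N1}\\
\int_0^\infty(1+t)^\kappa\e^{c\sqrt\nu t}\|\rho(t)-\phi\|_{H^s}\dd t&\le C\eps\qquad\text{if }\nu\le1.\label{N2}
\end{align}
If $\nu=0$, then $\|\rho(t)-\phi\|_{L^\infty}\le C\eps(1+t)^{-1}$, and there is $f_\infty$ such that
\begin{equation}\label{N3}
\|f(t,x+tv(\phi)e(\theta),\theta)-f_\infty(x,\theta)\|_{L^\infty_\theta H^s_x}\le C\eps(1+t)^{-\kappa}.
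\end{equation}
\end{Thm}

\begin{Rem}\
\begin{enumerate}
\item Since $|\rho_k|\le2\pi\|f_k\|$, estimate \eqref{L1} proves the conjecture of \cite{CEG} without the factor $\nu^{-3/4}$. Estimate \eqref{L2} shows that the interaction cancels the $t^{-1/2}$ tail of free transport.
\item Stability thresholds are usually expressed as $\eps\lesssim\nu^{a}$. Theorem \ref{thmNL} gives $a=0$, with no logarithmic loss.
\item The condition $\beta<1$ is necessary for decay at every $\nu>0$; see Remark \ref{reminst}.
\item We have not optimized the regularity: the proof uses $s=6000$ and $\kappa=1/400$. We do not prove the pointwise rate $t^{-3/2}$ for the nonlinear equation.
\end{enumerate}
\end{Rem}

\subsection{Related works}
The closest work is \cite{CEG}, and we know of no later improvement of it. The threshold $\beta=1$ comes from the physics literature \cite{CT} and was tested numerically in \cite{BBES}. Mixing and enhanced dissipation for active suspensions are studied in \cite{AO,CDG1}. Nonlinear stability for that model is proved in \cite{CDG2}, under a smallness condition depending on $\nu$. For the Vicsek equation see \cite{GH,BF}. For Vlasov--Poisson on the torus, nonlinear Landau damping holds in analytic and Gevrey classes \cite{MV}, and echoes obstruct its extension to Sobolev spaces \cite{Bed}; the HMF model is a known finite-regularity case \cite{FR}. The nonlinearity in \eqref{NL} contains no $\theta$-derivative, which makes echoes weaker. On the other hand, it loses a derivative in $x$.

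Several of our tools are borrowed. The faster decay is an analogue of vorticity depletion \cite{BM}, and our conjugation is in the spirit of the wave operator method of \cite{WZZ}. Its formula is the classical Bernstein--Szeg\H o one for a Jacobi matrix with one modified off-diagonal entry. We use the vector field method as in \cite{CLN,CDG1}, and a normal form in the sense of \cite{Sh}. Uniform-in-$\nu$ mixing by shear flows is proved in \cite{AB,LL}; like \cite{LL}, Lemma \ref{kernel} uses the stochastic representation. Our symmetrizer is the Hessian, as in \cite{FL}, of the free energy $\iint f\log f+\int\!\int_\phi^\rho\log v$, a kinetic version of the one in \cite{TC}. Section \ref{secbig} follows the method of \cite{SK}.

\section{Strategy of proof}

\subsection{Reduction}
We rescale time so that $v(\phi)=1$, which only changes constants. Write $f=f^\star(1+g)$ and
\[
r=\av g,\qquad a=A(r):=v(\phi(1+r))-1,\qquad q=a+\beta r=O(r^2).
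\]
Equation \eqref{NL} becomes
\begin{equation}\label{G}
\partial_tg+e\cdot\nabla\big[(1+a)(1+g)\big]=\nu g''.
\end{equation}
With $\cT_k=\partial_t+ik\cdot e-\nu\partial_\theta^2$, its Fourier modes satisfy
\begin{equation}\label{Gk}
\cT_kg_k=i\beta\,k\cdot e\,r_k+F_k,\qquad F_k=ik\cdot e\,\big(\beta rg-q(1+g)\big)_k .
\end{equation}
In particular $g_0$ solves the heat equation, and $r_0=0$ under the assumptions of Theorem \ref{thmNL}. The linearized equation corresponds to $F_k=0$. After a rotation and the scaling $(t,\nu)\mapsto(|k|t,\nu/|k|)$, it reads
\begin{equation}\label{red}
\partial_tg+i\cos\theta\,(g-\beta r)=\nu g''.
\end{equation}

\subsection{Main steps of the proof}
\textbf{Section \ref{secfree}} treats the free operator $\cT_k$. We measure a source by the energy of the solution that it generates. Multiplication by an approximate solution of the free equation is bounded for this norm.

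In \textbf{Section \ref{secconj}} we conjugate the linearized equation, up to a small diffusive error, to the free equation on \emph{odd} functions of $\theta$. Odd functions vanish at the critical points of $\cos\theta$, which explains the rate $t^{-3/2}$. Theorem \ref{thmL} follows in \textbf{Section \ref{seclin}}.

\textbf{Section \ref{secsym}} gives a symmetrizer and the local theory. \textbf{Section \ref{secsmall}} proves Theorem \ref{thmNL} for small $\nu$, by propagating one derivative along $J_k=\partial_\theta+it\,k\cdot e'$. Applying $J_k$ to the nonlinearity produces terms $t\,r_lg_m$, which are not integrable in time. The product estimate controls them without loss. A damped corrector handles the derivative loss in $x$ at top order. \textbf{Section \ref{secbig}} treats the remaining values of $\nu$.

\section{The free transport--diffusion equation}\label{secfree}

\subsection{Sources and products}
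Let $I=[\tau_0,\tau_1]\subset[0,\infty)$ with $\nu|I|\le1$. Let $d(t)\ge0$ satisfy $\int_Id\le1$, and set $\cT_k^d=\cT_k+d|k|_+$. We take $d=0$ in all applications except in Section \ref{sectop}. Define
\begin{align*}
\|w\|_{\cX_k}&=\|w\|_{L^\infty L^2}+\nu^{1/2}\|w'\|_{L^2L^2}+\|(d|k|_+)^{1/2}w\|_{L^2L^2},\\
\|\Phi\|_{\cS_k}&=\|w\|_{\cX_k},\quad\text{where }\cT_k^dw=\Phi\text{ and }w(\tau_0)=0,\\
\|\psi\|_{\cC_m}&=\|\psi\|_{L^\infty L^\infty}+\nu^{1/2}\|\psi'\|_{L^2L^\infty}+\|\cT_m\psi\|_{L^1L^\infty}.
\end{align*}
The energy estimate gives $\|w\|_{\cX_k}\lesssim\|w(\tau_0)\|+\|\cT^d_kw\|_{\cS_k}$ and
\begin{equation}\label{energy}
\|\Phi_1+\nu^{1/2}\Phi_2'+(d|k|_+)^{1/2}\Phi_3\|_{\cS_k}\lesssim\|\Phi_1\|_{L^1L^2}+\|\Phi_2\|_{L^2L^2}+\|\Phi_3\|_{L^2L^2}.
\end{equation}

\begin{Lem}\label{product}
If $k=l+m$, then $\|\Phi\psi\|_{\cS_k}\lesssim|m|_+\|\Phi\|_{\cS_l}\|\psi\|_{\cC_m}$. In particular $\|\mu\Phi\|_{\cS_k}\lesssim\|\mu\|_{C^2}\|\Phi\|_{\cS_k}$ for $\mu=\mu(\theta)$.
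\end{Lem}
\begin{proof}
Let $\cT_l^du=\Phi$ with $u(\tau_0)=0$. Then
\[
\Phi\psi=\cT_k^d(u\psi)-u\,\cT_m\psi+2\nu u'\psi'-d\,(|k|-|l|)u\psi .
\]
The $\cX_k$ norm of $u\psi$ and the $L^1L^2$ norms of the last three terms are all $\lesssim|m|_+\|u\|_{\cX_l}\|\psi\|_{\cC_m}$. The second claim is the case $m=0$.
\end{proof}

Now let $d=0$ and $k\neq0$. The field $J_k=\partial_\theta+it\,k\cdot e'$ satisfies $J_{l+m}(uw)=wJ_lu+uJ_mw$ and
\begin{equation}\label{comm}
[\cT_k,J_k]w=i\nu t\big(2(k\cdot e\,w)'-k\cdot e'\,w\big),\qquad J_k(w')=(J_kw)'+it\,k\cdot e\,w .
\end{equation}
Fix $\varpi\ge\max(1,\nu^{1/2}\tau_1|I|^{1/2})$ and set
\[
\|w\|_{\cY_k}=\|J_kw\|_{\cX_k}+|k|\varpi\|w\|_{\cX_k}.
\]
By \eqref{energy}, $\|[\cT_k,J_k]w\|_{\cS_k}\lesssim|k|\varpi\|w\|_{L^\infty L^2}$. Therefore
\begin{align}
\|w\|_{\cY_k}&\lesssim\|J_kw(\tau_0)\|+|k|\varpi\|w(\tau_0)\|&&\text{if }\cT_kw=0,\label{Yhom}\\
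\|w\|_{\cY_k}&\simeq\|J_k\Phi\|_{\cS_k}+|k|\varpi\|\Phi\|_{\cS_k}&&\text{if }\cT_kw=\Phi,\ w(\tau_0)=0.\label{Ysrc}
\end{align}
Since $J_kw=\e^{-itk\cdot e}(\e^{itk\cdot e}w)'$, we have $\|w\|_{L^\infty}^2\lesssim\|w\|(\|w\|+\|J_kw\|)$. Applying this to $w$ and $w'$, and using \eqref{comm}, gives
\begin{equation}\label{GN}
\|w\|_{L^\infty L^\infty}^2+\nu\|w'\|_{L^2L^\infty}^2\lesssim\|w\|_{\cX_k}\|w\|_{\cY_k}.
\end{equation}

\subsection{Decay estimates}
Let $U_k(t)=\e^{-t(ik\cdot e-\nu\partial_\theta^2)}$ and $U=U_{(1,0)}$. We use the known enhanced dissipation estimate: there is $c_0\in(0,1)$ such that
\begin{equation}\label{ED}
\|U(t)\|_{L^2\to L^2}\lesssim\e^{-4c_0\sqrt\nu t}\qquad(0\le\nu\le1).
\end{equation}
This is \cite[Theorem 1.1]{CG}, applied on $(0,\pi)$ to the even and odd parts with Neumann and Dirichlet conditions; see also \cite[Lemma 6.1]{CEG}. We also use stationary phase and one integration by parts:
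\begin{equation}\label{SP}
|\av{\e^{-i\xi\cos\theta}w}|\lesssim\frac{\|w\|_{H^1}}{(1+|\xi|)^{1/2}},\qquad
\av{\e^{-i\xi\cos\theta}\sin\theta\,w}=\frac i\xi\av{\e^{-i\xi\cos\theta}w'}.
\end{equation}
In particular, the left side of the identity is $O((1+|\xi|)^{-3/2}\|w\|_{H^2})$.

\begin{Lem}\label{weighted}
For $0<\nu\le1$, one has $\|U(t)(\sin\theta\,w)\|\lesssim(\nu t^3)^{-1/2}\e^{-2c_0\sqrt\nu t}\|w\|$.
\end{Lem}
\begin{proof}
By \eqref{ED} it suffices to treat $\nu t^2\le1$. Since $U(t)$ equals its transpose, we may bound $\sin\theta\,u(t)$ instead, where $u=U(\cdot)w$ and $\|w\|=1$.

As $2\nu\int\|u'\|^2\le1$, there are $\tau_0\le t/3$ and $\tau_1\in[2t/3,t]$ at which $\|u'\|\lesssim(\nu t)^{-1/2}$. Apply \eqref{Yhom} with the origin of time at $\tau_0$. This gives
\[
\|u'(\tau_1)-i(\tau_1-\tau_0)\sin\theta\,u(\tau_1)\|\lesssim(\nu t)^{-1/2}+1+(\nu t^3)^{1/2}\lesssim(\nu t)^{-1/2}.
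\]
Hence $\|\sin\theta\,u(\tau_1)\|\lesssim(\nu t^3)^{-1/2}$. The function $\sin\theta\,u$ solves the free equation with source $-2\nu(\cos\theta\,u)'-\nu\sin\theta\,u$. By \eqref{energy}, its norm increases on $[\tau_1,t]$ by at most $C(\nu t)^{1/2}\le C(\nu t^3)^{-1/2}$.
\end{proof}

\begin{Lem}\label{kernel}
For $0\le\nu\le1$ and odd $h$, one has $|\av{\sin\theta\,U(t)h}|\lesssim(1+t)^{-3/2}\e^{-c_0\sqrt\nu t}\|h\|_{H^2}$.
\end{Lem}
\begin{proof}
Let $\|h\|_{H^2}=1$ and $t\ge1$. Let $B$ be a Brownian motion with $\mathbb EB_t^2=2\nu t$. Write $B^*=\sup_{[0,t]}|B|$ and $\int_0^t\e^{iB_\tau}\dd\tau=\varrho\e^{ib}$. The Feynman--Kac formula is
\[
U(t)w(\theta)=\mathbb E\big[w(\theta+B_t)\e^{-i\varrho\cos(\theta+b)}\big].
\]

\noindent\textbf{Case $\nu t^2\le4$.} We have $\mathbb P(B^*>1)\lesssim(\nu t)^2\lesssim t^{-2}$. If $B^*\le1$, then $\varrho\ge t/2$ and $|b|\le B^*$. With $\tilde h=h(\cdot+B_t-b)$, the oddness of $h$ gives
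\[
\av{\sin(\theta-b)\,\tilde h\,\e^{-i\varrho\cos\theta}}=\cos b\,\av{\sin\theta\,\tilde h\,\e^{-i\varrho\cos\theta}}-\sin b\,\av{\cos\theta\,(\tilde h-h)\e^{-i\varrho\cos\theta}}.
\]
By \eqref{SP} this is $O(t^{-3/2}+t^{-1/2}(B^*)^2)$. We conclude because $\mathbb E(B^*)^2\lesssim\nu t\lesssim t^{-1}$.

\noindent\textbf{Case $\nu t^2>4$.} Set $T=\nu^{-1/2}$ and $\ell=\nu^{1/4}$. We claim that $\|U(T)h\|\lesssim\ell^{3/2}$. Write $h=\sum_{j\ge0}h_j$, where $h_0$ is supported in $\{|\sin\theta|\le\ell\}$ and $h_j$ in $\{2^{j-1}\ell<|\sin\theta|\le2^j\ell\}$. Since $|h|\lesssim|\sin\theta|$, we have $\|h_j\|\lesssim(2^j\ell)^{3/2}$.

For $j\ge1$, Lemma \ref{weighted} gives $\|U(T/2)h_j\|\lesssim2^{-j}\|h_j\|$. By Feynman--Kac, the part of $U(T/2)h_j$ on $\{|\sin\theta|\le2^{j-2}\ell\}$ has norm at most $\mathbb P(|B_{T/2}|\ge2^{j-2}\ell)\|h_j\|\lesssim4^{-j}\|h_j\|$. On the other part, a second application of $U(T/2)$ gains another factor $2^{-j}$. Thus $\|U(T)h_j\|\lesssim4^{-j}\|h_j\|$, and the claim follows by summation.

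The claim also applies to $\sin\theta$. By \eqref{ED},
\[
|\av{\sin\theta\,U(t)h}|=|\av{U(T)\sin\theta\cdot U(t-2T)U(T)h}|\lesssim\nu^{3/4}\e^{-4c_0\sqrt\nu t}\lesssim t^{-3/2}\e^{-c_0\sqrt\nu t}.\qedhere
\]
\end{proof}

\section{Conjugation to the free equation}\label{secconj}

Fix $k=|k|e(\theta_k)\ne0$, and set
\[
z=\e^{i(\theta-\theta_k)},\qquad\hat w(n)=\av{wz^{-n}},\qquad\check w(\theta)=w(2\theta_k-\theta).
\]
Parity always refers to this reflection, which commutes with $\cT^d_k$ and anticommutes with $J_k$. Let $P_n$ be the projection on angular frequencies $\ge n$; it does not depend on $k$. With $\gamma=1-2\beta\in(-1,1)$, define
\[
Qw=P_0w+(w-P_0w)^\vee,\qquad\omega=\frac z{1-\gamma z^2},\qquad\cF_kw=\big(\omega Qw,\;P_1(w-\check w)\big).
\]
The map $\cF_k$ is an isomorphism from $H^\sigma$ onto $(P_1H^\sigma)^2$ for every $\sigma$, uniformly in $k$. We also set $\cF_0=\mathrm{Id}$.

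\begin{Lem}\label{conj}
Suppose that $\cT_k^dg=i\beta\,k\cdot e\av g+F$. Then $\Theta=\cF_kg$ satisfies
\begin{equation}\label{Theta}
\cT_k^d\Theta=\tfrac{i|k|}2\hat\Theta(1)+\cF_kF+\nu\mathcal E\Theta .
\end{equation}
Here $\mathcal E$ is a first-order differential operator with smooth coefficients, bounded uniformly in $k$. The first component of $\hat\Theta(1)$ is $\av g$.
\end{Lem}
\begin{proof}
Let $y=(z+z^{-1})/2=k\cdot e/|k|$ and $r=\av g$. Checking on monomials gives $Q(yg)=yQg+\frac r2(z-z^{-1})$ and $Qy=z$. Hence
\[
Q\big(y(g-\beta r)\big)=yQg+\tfrac r2(\gamma z-z^{-1})=yQg-\frac r{2\omega}.
\]
Multiplying by $\omega$ gives $y\Theta^1-r/2$, and $\hat\Theta^1(1)=r$. Since $g-\check g$ has mean zero, we also have $P_1(y(g-\check g))=y\Theta^2-\frac12\hat\Theta^2(1)$. Finally, $Q$, $P_1$ and the reflection commute with $\partial_\theta^2$. So \eqref{Theta} holds with $\mathcal E\Theta=(\omega(\Theta^1/\omega)''-(\Theta^1)'',0)$.
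\end{proof}

On $I$ we decompose $\Theta=V+W+\frac{i|k|}2\eta$, where
\[
\cT_k^dV=0,\qquad\cT_k^dW=\cF_kF+\nu\mathcal E\Theta,\qquad\cT_k^d\eta=\hat\Theta(1),
\]
with $V(\tau_0)=\Theta(\tau_0)$ and $W(\tau_0)=\eta(\tau_0)=0$. The source of $\eta$ does not depend on $\theta$, so $\eta$ is even. It therefore disappears from the odd part of $\Theta$:
\begin{equation}\label{Omega}
\Omega:=\Theta-\check\Theta=(V-\check V)+(W-\check W).
\end{equation}
Moreover $\Theta=P_1\Omega$ and $J_k\Theta=P_1J_k\Omega+\frac12\av{J_k\Omega}$. Thus $\Omega$ controls $\Theta$, and then $\eta$:
\begin{equation}\label{key}
\|\Theta\|_{\mathcal Z}+|k|\|\eta\|_{\mathcal Z}\lesssim\|V\|_{\mathcal Z}+\|W\|_{\mathcal Z},\qquad\mathcal Z=\cX_k,\ \text{or }\mathcal Z=\cY_k\text{ if }d=0.
\end{equation}
By \eqref{comm}, the diffusive error satisfies
\begin{equation}\label{err}
\begin{gathered}
\|\nu\mathcal E\Theta\|_{L^1L^2}\lesssim(\nu|I|)^{1/2}\|\Theta\|_{\cX_k},\\
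\|\nu J_k\mathcal E\Theta\|_{L^1L^2}\lesssim(\nu|I|)^{1/2}\|\Theta\|_{\cY_k}.
\end{gathered}
\end{equation}
If $\nu|I|$ is small, it can be absorbed, and \eqref{key} yields
\begin{equation}\label{mode}
\|g\|_{\cX_k}+|k|\|\av g\|_{\cS_k}\lesssim\|g(\tau_0)\|+\|\cF_kF\|_{\cS_k}.
\end{equation}
This also holds for $k=0$, by the energy estimate.

\begin{Lem}\label{local}
One has $(1+|k|t)\|g\|_{H^{-3}}\lesssim\|J_k\Theta\|+\|\Theta\|$. If $P=\mathrm{Id}$ or $P=P_n$ with $|n|\le3$, then $\|Pg\|_{\cY_k}\lesssim\|\Theta\|_{\cY_k}$.
\end{Lem}
\begin{proof}
We have
\[
\widehat{J_k\Theta}(n)=in\hat\Theta(n)+\tfrac{t|k|}2\big(\hat\Theta(n+1)-\hat\Theta(n-1)\big),
\]
and $\hat\Theta(n)=0$ for $n\le0$. Summation gives $t|k||\hat\Theta(n)|\lesssim n^{1/2}\|J_k\Theta\|+n^{3/2}\|\Theta\|$, which proves the first claim. Next, $Pg$ is a linear combination of $\Theta^1/\omega$, $\Theta^2$, their reflections, and finitely many terms $\hat\Theta^{j}(n)z^{n'}$. The latter are controlled by the first claim.
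\end{proof}

Let $\cP=\{\mathrm{Id}\}\cup\{P_n:|n|\le2\}$. We have $P_n(\e^{\pm i\theta}w)=\e^{\pm i\theta}P_{n\mp1}w$. Hence, for $\xi\in\C^2$,
\begin{equation}\label{struct}
\cF_k(\xi\cdot e\,w)\ \text{is a finite sum of terms }|\xi|\,\mu\,Pw\text{ and }|\xi|\,(\mu\,Pw)^\vee,
\end{equation}
where $P\in\cP$ and the smooth functions $\mu$ are bounded in $C^3$, uniformly in $k$ and $\xi$. Lemma \ref{product} then gives, for $b=b(t)$ and $k=l+m$ (including $k=0$),
\begin{equation}\label{bilinear}
\|\cF_k(b\,\xi\cdot e\,w)\|_{\cS_k}\lesssim|\xi|\,|m|_+\|b\|_{\cS_l}\max_{P\in\cP}\|Pw\|_{\cC_m}.
\end{equation}

\section{Linear stability and optimal decay estimates}\label{seclin}

We prove Theorem \ref{thmL} for the reduced equation \eqref{red}. Note that $\|\Omega\|\simeq\|g\|$.

\medskip\noindent\textbf{Step 1: the case $\nu=0$.} Here $W=0$, so $\Omega(t)=U(t)\Omega(0)$ and
\[
r(t)=-i\av{\sin\theta\,\e^{-it\cos\theta}\Omega^1(0)}.
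\]
All the estimates for $\nu=0$ follow from this and \eqref{SP}.

\medskip\noindent\textbf{Step 2: proof of \eqref{L1}.} Take $I=[0,M\nu^{-1/2}]$. For small $\nu$, \eqref{Omega}, \eqref{err} and \eqref{mode} give
\[
\|\Omega(t)-U(t)\Omega(0)\|\lesssim M^{1/2}\nu^{1/4}\|\Omega(0)\|\qquad(t\in I).
\]
Choose $M$ large, using \eqref{ED}, and then $\nu\le\nu_0$ small. The norm of $\Omega$ stays bounded on $I$ and is halved at its end. Iteration gives \eqref{L1}.

For $\nu\ge\nu_0$, let $p=\av{g\cos\theta}$. Direct computation gives
\[
\frac{\mathrm d}{\mathrm dt}(\|g\|^2-\beta|r|^2)=-2\nu\|g'\|^2,\qquad
\frac{\mathrm d}{\mathrm dt}\mathrm{Im}(\bar rp)\le-\frac{1-\beta}4|r|^2+C(1+\nu)^2\|g-r\|^2.
\]
For small $c$, the quantity $\|g\|^2-\beta|r|^2+c\nu(1+\nu)^{-2}\mathrm{Im}(\bar rp)$ is equivalent to $\|g\|^2$ and decays at a rate $\gtrsim\nu(1+\nu)^{-2}$. This completes the proof of \eqref{L1}.

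\medskip\noindent\textbf{Step 3: proof of \eqref{L2}.} By \eqref{L1}, we may assume that $\nu$ is small. The odd function $Y=2\sum_{n\ge1}\av{g\cos n\theta}\sin n\theta$ satisfies
\begin{equation}\label{Y}
\partial_tY+i\cos\theta\,Y-\nu Y''=-i(1-\beta)r\sin\theta,\qquad\dot r=-i\av{\sin\theta\,Y}.
\end{equation}
With $K_\nu(t)=\av{\sin\theta\,U(t)\sin\theta}$ and $S(t)=-i\av{\sin\theta\,U(t)Y(0)}$, this gives
\[
\dot r+(1-\beta)K_\nu*r=S .
\]
Write $\tilde u=\e^{c_0\sqrt\nu t}u$ and $\|u\|_*=\sup_t(1+t)^{3/2}|u(t)|$. Lemma \ref{kernel} gives $\|\tilde K_\nu\|_*\lesssim1$ and $\|\tilde S\|_*\lesssim\|g^\ini\|_{H^2}$.

Let $r^\circ$ be the density for $\nu=0$ and $g^\ini=1$. It is the fundamental solution of the equation above at $\nu=0$, and $\|r^\circ\|_*\lesssim1$ by Step 1. Thus
\[
\tilde r=r(0)r^\circ+r^\circ*\tilde S+Z*\tilde r,\qquad Z=c_0\sqrt\nu\,r^\circ+(1-\beta)\,r^\circ*(K_0-\tilde K_\nu).
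\]
We use the inequality $\|u*w\|_*\lesssim\|u\|_{L^1}\|w\|_*+\|u\|_*\|w\|_{L^1}$. It gives $\|Z\|_*\lesssim1$, while $\|Z\|_{L^1}\to0$ as $\nu\to0$ by dominated convergence. Arguing on finite time intervals, we obtain first $\|\tilde r\|_{L^1}\lesssim\|g^\ini\|_{H^2}$, and then $\|\tilde r\|_*\lesssim\|g^\ini\|_{H^2}$.

\medskip\noindent\textbf{Step 4: optimality.} For $\nu=0$ and $g^\ini=1-\gamma\cos2\theta$, we have $\Theta^1(0)=z$. Hence $r(t)=2\mathrm J_1(t)/t$, where $\mathrm J_1$ is the Bessel function. This is not $o(t^{-3/2})$.

Next, take $g^\ini=\varphi(\nu^{-1/4}\theta)$ with $\varphi\in C_c^\infty(-1,1)$ odd. Then $r\equiv0$, and $\|(i\cos\theta-i-\nu\partial_\theta^2)g^\ini\|\lesssim\sqrt\nu\|g^\ini\|$. Duhamel's formula gives $\|g(t)\|\ge(1-C\sqrt\nu t)\|g^\ini\|$. Since $U(t)$ is a contraction and these data may be used on any time scale $t\ll\nu^{-1/2}$, no uniform rate $\gg\sqrt\nu$ is possible. \qed

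\begin{Rem}\label{reminst}
If $\beta=1$, then $g=1$ is a steady solution of \eqref{red}. If $\beta>1$, there is a growing mode for every $\nu>0$. Indeed, for $\lambda\ge0$ let $w$ be the odd solution of $(\lambda+i\cos\theta-\nu\partial_\theta^2)w=\sin\theta$, and let $\mathcal K(\lambda)=\av{\sin\theta\,w}$. The symmetry $w(\theta)=\overline{w(\pi-\theta)}$ shows that $\mathcal K$ is real, so $\mathcal K=\lambda\|w\|^2+\nu\|w'\|^2>0$. Also, $\mathcal K$ is continuous on $[0,\infty)$ and tends to zero at infinity. Hence $\lambda=(\beta-1)\mathcal K(\lambda)$ has a positive root, which gives a growing solution of \eqref{Y}.
\end{Rem}

\section{Symmetrization and local theory}\label{secsym}

Let $g$ be a smooth real solution of \eqref{G} with $\|g\|_{L^\infty}$ small. Set $p=\av{eg}$ and $\chi=A'(r)/(1+a)$, and define
\begin{align*}
\cL G&=e\cdot\nabla((1+a)G)+(1+g)A'(r)\,e\cdot\nabla\av G-\nu G'',\\
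\mathcal H(G)&=\int_{\T^2}\Big(\Big\langle\frac{G^2}{1+g}\Big\rangle+\chi\av G^2\Big)\dd x .
\end{align*}
Since $\beta<1$, the quantity $\|G\|_\beta^2=\int(\av{G^2}-\beta\av G^2)\dd x$ is equivalent to $\|G\|_{L^2}^2$. Moreover $\mathcal H(G)=(1+O(\|g\|_{L^\infty}))\|G\|_\beta^2$.

\begin{Lem}\label{sym}
If $\partial_tG+\cL G=R$, then
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\mathcal H(G)&+\nu\int\Big\langle(1+g)\Big|\partial_\theta\frac G{1+g}\Big|^2\Big\rangle\dd x=\int\Big\langle R\Big(\frac G{1+g}+\chi\av G\Big)\Big\rangle\dd x\\
&+\int\Big((1+a)\av G\av{eG}\cdot\nabla\chi+\tfrac12\av G^2\big(\partial_t\chi+\mathrm{div}(\chi A'(r)p)\big)\Big)\dd x .
\end{align*}
The last integral is $O\big((\|\nabla r\|_{L^\infty}+\|\nabla p\|_{L^\infty})\|G\|_{L^2}^2\big)$.
\end{Lem}
\begin{proof}
Multiply the equation by $G/(1+g)$, and use \eqref{G} for $\partial_tg$. The terms containing $e\cdot\nabla a$ or $e\cdot\nabla g$ cancel, and the diffusive terms form the stated square. Apart from the source, only $-\int A'(r)\av{eG}\cdot\nabla\av G$ remains. Next, multiply the averaged equation
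\[
\partial_t\av G+\mathrm{div}((1+a)\av{eG})+A'(r)\,p\cdot\nabla\av G=\av R
\]
by $\chi\av G$ and integrate by parts. This produces the opposite term and the last integral. The bound follows from $\partial_tr=-\mathrm{div}((1+a)p)$.
\end{proof}

Let $N\ge4$, and let $G$ be a derivative of $g$ of order at most $N$. If $G$ involves only $x$-derivatives, Moser's inequalities give $\|\partial_tG+\cL G\|_{L^2}\lesssim\|g\|_{W^{1,\infty}}\|g\|_{H^N}$. If $G$ involves a $\theta$-derivative, that derivative cannot fall on $a$. In that case
\[
\|(\partial_t+(1+a)e\cdot\nabla-\nu\partial_\theta^2)G\|_{L^2}\lesssim(1+\|g\|_{W^{1,\infty}})\|g\|_{H^N}.
\]
We thus obtain an energy $E_N\simeq\|g\|_{H^N}^2$ with $\dot E_N\lesssim(1+\|g\|_{W^{1,\infty}})E_N$. Lemma \ref{sym} also gives an $L^2$ estimate for the difference of two Lipschitz solutions.

These are the usual estimates for a symmetrizable quasilinear system. They are stable under adding a small multiple of $\Delta_x$. The standard construction (see \cite[Chapter 16]{Tay}) therefore gives unique local solutions for small $H^N$ data, which are smooth if the data are. The maximum principle for $g'$ bounds $\|g'\|_{L^\infty}$ in terms of $\|\nabla_xg\|_{L^\infty}$. So a solution continues as long as $\|g\|_{L^\infty}$ stays small and $\|\nabla_xg\|_{L^\infty}$ stays bounded. By approximation, it suffices to prove Theorem \ref{thmNL} for smooth data.

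\section{Nonlinear stability with small rotational diffusion}\label{secsmall}

In this section $0\le\nu\le\nu_0$ with $\nu_0$ small. We fix $s=6000$, $N=2s$, $\kappa=1/400$ and $\delta=c_0/200$.

\subsection{Bootstrap assumptions}
Define
\[
t_0=0,\qquad t_1=\nu^{-1/3},\qquad t_{j+1}=t_j+\min(t_j,\nu^{-1/2})\quad(j\ge1),
\]
and set $I_j=[t_j,t_{j+1}]$ and $\varpi_j=\nu^{1/2}t_{j+1}|I_j|^{1/2}$. If $\nu=0$, there is only one interval, $I_0=[0,\infty)$, with $\varpi_0=1$. For $t\in I_j$,
\[
\nu|I_j|\le\nu^{1/2},\quad1\le\varpi_j\simeq\varpi_{j+1},\quad\varpi_j\lesssim1+t,\quad2^j\lesssim\varpi_j\e^{\sqrt\nu t_j},\quad\sqrt\nu t\le j+1.
\]
We use the weights $\Lambda_j=2^{\delta j}\e^{-c_0\sqrt\nu t_j}$ and $\Gamma(t)=(1+t)\e^{c_0\sqrt\nu t}$. On $I_j$ they satisfy
\begin{equation}\label{weights}
2^{\delta j}\lesssim\Gamma^{1/200},\qquad\frac{\Lambda_j}{1+t}\lesssim\Gamma^{-199/200},\qquad\Lambda_j^{-1}\le\Gamma,\qquad\frac{\Lambda_j}{\varpi_j}\lesssim2^{(\delta-c_0)j}.
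\end{equation}
Also $\Gamma(2t)\le\Gamma(t)^2$.

Let $g$ be a smooth solution on $[0,T^*]$; all time intervals are intersected with $[0,T^*]$. Let $\Theta_k=\cF_kg_k$. Define $\Omega_k$, and $V_k,W_k,\eta_k$ on each $I_j$, as in Section \ref{secconj}, with $\varpi=\varpi_j$. Set $\eps_1=M\eps$, where $M$ is large and $\eps_1$ is small. We assume that, on every $I_j$ and for all $k\ne0$,
\begin{align}
\|g\|_{L^\infty_tH^N_xL^2_\theta}+\nu^{1/2}\|g'\|_{L^2_tH^N_xL^2_\theta}&\le\eps_12^{\delta j},\tag{H1}\label{H1}\\
\|\Theta_k\|_{\cY_k}+|k|\|\eta_k\|_{\cY_k}&\le\eps_1\Lambda_j|k|^{-s}.\tag{H2}\label{H2}
\end{align}
We will recover both bounds with $\eps_1/2$ in place of $\eps_1$. Implicit constants do not depend on $M$. The zero mode satisfies $\|g_0(t)\|_{H^N}\lesssim\eps$. Lemma \ref{local} gives
\begin{equation}\label{point}
\|g_k(t)\|_{H^{-3}}\lesssim\frac{\eps_1\Lambda_j}{1+t}|k|^{-s}\quad(k\ne0),\qquad\|r(t)\|_{H^{s-2}}\lesssim\frac{\eps_1\Lambda_j}{1+t}.
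\end{equation}

\subsection{Integrability of the angular moments}
The decay \eqref{point} is not integrable in time, but it improves on average. Set
\[
\alpha(t)=\sum_{k\ne0}|k|^{s+9}\sum_{|n|\le3}|\hat g_k(t,n)|.
\]

\begin{Lem}\label{integr}
One has $\int_0^{T^*}\alpha\,\Gamma^\kappa\dd t\lesssim\eps_1$.
\end{Lem}
\begin{proof}
On $[0,1]$ we use \eqref{H1}. Let $T\ge1$ and $k\ne0$, and write
\[
F_k+\nu g_k''=i\beta\,k\cdot e\,r_kg_0+F_k^\sharp .
\]
Apart from $\nu g_k''$, every term of $F_k^\sharp$ contains two factors that decay as in \eqref{point}. Since $\nu\lesssim t^{-2}\e^{c_0\sqrt\nu t/4}$, we obtain on $[T,2T]$
\[
\|F_k^\sharp\|_{H^{-5}}\lesssim\eps_1|k|^{3-s}\big(\Gamma^{-199/100}+\nu\Gamma^{-199/200}\big)\lesssim\eps_1|k|^{3-s}T^{-7/5}\Gamma(T)^{-1/2}.
\]
We now treat diffusion as a source. By Lemma \ref{conj} with $\nu=0$, the quantity $(\partial_t+ik\cdot e)\Omega_k$ equals twice the odd part of $\cF_k(F_k+\nu g_k'')$.

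Cut $[T,2T]$ into $O(T/L)$ intervals $\Delta$ of length at most $L=T^{1/10}$. Let $\tau$ be the left endpoint of $\Delta$, and rotate so that $\theta_k=0$. For $1\le n\le4$, Duhamel's formula on $\Delta$ splits $\hat\Omega_k(n)=-i\av{\Omega_k\sin n\theta}$ into three terms.

\emph{The datum at time $\tau$.} Let $h=\e^{i\tau k\cdot e}\Omega_k(\tau)$, whose $H^1$ norm is controlled by \eqref{H2}. By \eqref{SP}, this term has modulus
\[
(|k|t)^{-1}\big|\av{\e^{-itk\cdot e}(h\sin n\theta/\sin\theta)'}\big|.
\]
The map $w\mapsto\av{\e^{-itk\cdot e}w}$ has norm $\lesssim L^{1/4}$ from $L^2_\theta$ to $L^2(\Delta)$. Indeed, its product with its adjoint has kernel $\av{\e^{-i(t-t')k\cdot e}}=O(|t-t'|^{-1/2})$. So the $L^1(\Delta)$ norm of this term is $\lesssim L^{3/4}T^{-1}\|h\|_{H^1}$. By \eqref{weights}, the sum over all $\Delta$ is $\lesssim\eps_1|k|^{-s}\Gamma(T)^{-1/50}$.

\emph{The source $r_kg_0$.} By \eqref{SP}, this term is at most $C\eps\int_\tau^t|k|(1+|k|(t-t'))^{-3/2}|r_k(t')|\dd t'$. Its $L^1(\Delta)$ norm is $\lesssim\eps\|r_k\|_{L^1(\Delta)}$. It is absorbed, because $r_k$ is a component of $\hat\Omega_k(1)$.

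\emph{The source $F^\sharp_k$.} This term is $\lesssim L(|k|L)^5\sup\|F_k^\sharp\|_{H^{-5}}$ pointwise. Its integral over $[T,2T]$ is $\lesssim\eps_1|k|^{8-s}T^{1/5}\Gamma(T)^{-1/2}$.

The coefficients $\hat g_k(n)$ with $|n|\le3$ are linear combinations of the components of $\hat\Omega_k(1),\dots,\hat\Omega_k(4)$. Using also \eqref{H1}, we obtain
\[
\int_T^{2T}|\hat g_k(n)|\dd t\lesssim\eps_1\min\big(|k|^{8-s}\Gamma(T)^{-1/50},\;|k|^{-2s}\Gamma(T)^2\big).
\]
The geometric mean with weights $299/300$ and $1/300$ is at most $|k|^{-s-12}\Gamma(T)^{-1/100}$. We conclude by summing over $k$ and over dyadic $T$.
\end{proof}

Moser's inequalities and \eqref{point} give, on $I_j$,
\begin{equation}\label{aq}
\|a\|_{H^{s+9}}\lesssim\alpha,\qquad\|q\|_{H^{s+9}}\lesssim\frac{\eps_1\Lambda_j}{1+t}\,\alpha .
\end{equation}

\subsection{Estimates on the coefficients}

\begin{Lem}\label{coef}
Let $P\in\cP$. On each $I_j$,
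\begin{equation}\label{C}
\|Pg_m\|_{\cC_m}\lesssim\eps_1|m|_+^{-s-8}\quad(m\in\Z^2),\qquad\|Pg_0'\|_{\cC_0}\lesssim\eps .
\end{equation}
For $m\ne0$ one also has
\begin{equation}\label{CJ}
\|Pg_m\|_{L^\infty L^\infty}\lesssim\eps_12^{-\delta j}|m|^{-s-9},\qquad\|J_mPg_m(t)\|\lesssim\eps_1\Lambda_j\Gamma^\kappa|m|^{-s-2}.
\end{equation}
\end{Lem}
\begin{proof}
For $m=0$, the bounds follow from the heat equation. Let $m\ne0$. By \eqref{H1}, \eqref{H2}, \eqref{weights} and Lemma \ref{local},
\[
\|Pg_m\|_{\cX_m}\lesssim\eps_12^{\delta j}\min(|m|^{-2s},2^{-c_0j}|m|^{-s}),\qquad\|Pg_m\|_{\cY_m}\lesssim\eps_12^{\delta j}|m|^{-s}.
\]
So \eqref{GN} bounds the first two parts of the $\cC_m$ norm by $C\eps_12^{(\delta-c_0/4)j}|m|^{-5s/4}$. This proves the first bound in \eqref{CJ}, and it does so for $P_{\pm3}$ as well. For the third part, write
\[
\cT_mPg_m=[im\cdot e,P]g_m-iP\big(m\cdot e\,(a(1+g))_m\big).
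\]
The commutator involves only $\hat g_m(n)$ with $|n|\le3$. With \eqref{aq}, this gives
\begin{equation}\label{Tm}
\|\cT_mPg_m(t)\|_{L^\infty}\lesssim\alpha(t)|m|^{-s-8}.
\end{equation}
Lemma \ref{integr} now yields \eqref{C}.

For the last bound, note that
\[
\partial_tg'+e\cdot\nabla((1+a)g')-\nu g'''=-e'\cdot\nabla\big((1+a)(1+g)\big).
\]
The usual commutator estimate gives
\[
\frac{\mathrm d}{\mathrm dt}\|g'\|_{H^{N-1}_xL^2_\theta}\lesssim\alpha\|g'\|_{H^{N-1}_xL^2_\theta}+\|g\|_{H^N_xL^2_\theta}\big(1+\|g'\|_{H^2_xL^2_\theta}\big).
\]
By \eqref{H2} and the bound on $g_0$, the last factor is $\lesssim(1+t)2^{\delta j}$. Gr\"onwall's lemma gives $\|g'\|_{H^{N-1}_xL^2_\theta}\lesssim\eps_1\Gamma^3$. Hence
\[
\|J_mPg_m\|\lesssim\eps_1\Lambda_j\min(|m|^{-s},\;\Gamma^4|m|^{1-2s}).
\]
Take the geometric mean with weight $2/(s-1)\le\kappa/4$ on the second term.
\end{proof}

\subsection{Improvement of \eqref{H2}}

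\begin{Lem}\label{Wbound}
On each $I_j$, one has $\|W_k\|_{\cY_k}\lesssim(\eps_1+\nu^{1/4})\,\eps_1\Lambda_j|k|^{-s}$.
\end{Lem}
\begin{proof}
We use \eqref{Ysrc}. By \eqref{err}, the diffusive error contributes $O(\nu^{1/4}\|\Theta_k\|_{\cY_k})$. By \eqref{Gk} and \eqref{struct}, $\cF_kF_k$ is a sum over $l+m=k$ of terms
\[
|k|\,r_l\,\mu\,Pg_m\qquad\text{and}\qquad|k|\,q_l\,\mu\,P(1+g)_m
\]
and of their reflections. Reflections do not change the norms.

For the first type, we have $l\ne0$. Let $\psi=Pg_m$. Then
\[
J_k(r_l\mu\psi)=(J_lr_l)\,\mu\psi+r_l\,\mu'\psi+r_l\,\mu J_m\psi .
\]
Since $r_l$ is the source of the first component of $\eta_l$, \eqref{Ysrc} and \eqref{H2} give
\begin{equation}\label{rS}
\|J_lr_l\|_{\cS_l}+|l|\varpi_j\|r_l\|_{\cS_l}\lesssim\eps_1\Lambda_j|l|^{-s-1}.
\end{equation}
Apply Lemma \ref{product} and \eqref{C}, with $|k|\le|l||m|_+$. The first two terms of the expansion, and also $|k|\varpi_jr_l\mu\psi$, have $\cS_k$ norm $\lesssim\eps_1^2\Lambda_j|l|^{-s-1}|m|_+^{-s-6}$. If $m=0$, the third term is handled in the same way, since $J_0\psi=Pg_0'$. If $m\ne0$, we bound it in $L^1L^2$. By \eqref{CJ} and Lemma \ref{integr}, its norm is $\lesssim\eps_1^2\Lambda_j|l|^{-s-9}|m|^{-s-2}$.

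For the second type, let $\psi=P(1+g)_m$. By Lemma \ref{coef} and \eqref{weights},
\[
\|J_k(q_l\mu\psi)\|+|k|\varpi_j\|q_l\mu\psi\|\lesssim(1+t)|l|_+|q_l|\,|m|_+^{-s-2}.
\]
By \eqref{aq} and Lemma \ref{integr}, the time integral is $\lesssim\eps_1^2\Lambda_j|l|_+^{-s-8}|m|_+^{-s-2}$. Multiplying all these bounds by $|k|$ and summing over $l$ proves the lemma.
\end{proof}

To pass from one interval to the next, set $\cN_j(w)=\|J_k|_{t=t_j}w\|+|k|\varpi_j\|w\|$.

\begin{Lem}\label{prop}
If $w$ is odd and $n\le j$, then
\[
\cN_j\big(U_k(t_j-t_n)w\big)\lesssim(1+j-n)^2\e^{-2c_0\sqrt\nu(t_j-t_n)}\cN_n(w).
\]
\end{Lem}
\begin{proof}
Let $n<j$ and $\tau=t_j-t_n$. We first show that
\begin{equation}\label{aux}
|k|\varpi_j\|U_k(\tau)w\|\lesssim(1+j-n)\e^{-2c_0\sqrt\nu\tau}\cN_n(w).
\end{equation}
If $t_n>\nu^{-1/2}$, then $\varpi_j\le(1+j-n)\varpi_n$, and \eqref{ED} suffices after scaling. Otherwise $t_{j+1}\le4\tau$, so $\varpi_j\lesssim(\nu\tau^3)^{1/2}$. Hardy's inequality for the odd function $\e^{it_nk\cdot e}w$ gives $\|w/\sin(\theta-\theta_k)\|\lesssim\cN_n(w)$. After scaling, Lemma \ref{weighted} provides the factor $(\nu|k|^2\tau^3)^{-1/2}\e^{-2c_0\sqrt\nu\tau}$. This proves \eqref{aux}.

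Now apply Duhamel's formula to $J_kU_k(t-t_n)w$. For $n\le j'<j$, the commutator \eqref{comm} on $I_{j'}$ contributes, at time $t_{j'+1}$, a function of norm $\lesssim|k|\varpi_{j'}\|U_k(t_{j'}-t_n)w\|$. We bound this by \eqref{aux}, propagate it to $t_j$ by \eqref{ED}, and sum over $j'$.
\end{proof}

Write $W_k^{(n)}$ for the function $W_k$ on $I_n$. Iterating \eqref{Omega} gives
\[
\Omega_k(t_j)=U_k(t_j)\Omega_k(0)+\sum_{n<j}U_k(t_j-t_{n+1})\big(W_k^{(n)}-\check W_k^{(n)}\big)(t_{n+1}).
\]
We have $\cN_0(\Omega_k(0))\lesssim\eps|k|^{-s}$ and $\sum_{n\ge1}n^22^{-\delta n}<\infty$. So Lemmas \ref{Wbound} and \ref{prop} give
\begin{equation}\label{Nj}
\cN_j(\Omega_k(t_j))\lesssim\big(\eps+(\eps_1+\nu^{1/4})\eps_1\big)\Lambda_j|k|^{-s}.
\end{equation}
By \eqref{Yhom}, $\|V_k\|_{\cY_k}\lesssim\cN_j(\Omega_k(t_j))$. By \eqref{key} and Lemma \ref{Wbound}, the left side of \eqref{H2} therefore obeys the bound \eqref{Nj}. This improves \eqref{H2}, if $M$ is large and $\eps_1,\nu_0$ are small.

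\subsection{Improvement of \eqref{H1}}\label{sectop}
We work on $I_j$. Let $\partial\in\{\partial_{x_1},\partial_{x_2}\}$ and $G=\partial^Ng$. Set
\[
E(t)^2=\|\partial_{x_1}^Ng\|_\beta^2+\|\partial_{x_2}^Ng\|_\beta^2\simeq\|g-g_0\|_{H^N_xL^2_\theta}^2,\qquad E_*=\sup_{I_j}E .
\]
The Leibniz rule gives $\partial_tG+\cL G=\mathcal B+R$, where
\[
\mathcal B=\beta\,\partial^Nr\;e\cdot\nabla g+\beta\sum_{n=s+1}^{N-1}\binom Nn\,e\cdot\nabla(\partial^nr\,\partial^{N-n}g).
\]
The remainder $R$ collects three kinds of terms:
\begin{itemize}
\item $e\cdot\nabla(\partial^na\,\partial^{N-n}g)$ for $1\le n\le s$;
\item the terms of $\mathcal B$ with $-q$ in place of $\beta r$;
\item $(1+g)\,e\cdot[\partial^N,A'(r)]\nabla r$.
\end{itemize}
We have $\|a\|_{W^{s+1,\infty}}\lesssim\alpha$ and $\|q\|_{H^N}\lesssim\alpha E$. By \eqref{C}, the $x$-derivatives of $g$ up to order $s$ are bounded. Hence $\|R\|_{L^2}\lesssim\alpha E$.

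The term $\mathcal B$ is not known to be integrable in time, and we remove it by a corrector. From now on we take $d=\alpha$ in the norms $\cX_k$ and $\cS_k$, which Lemma \ref{integr} allows. The norms $\cC_m$ do not depend on $d$. Let
\[
\cL_1G=e\cdot\nabla G-\beta(1+g)\,e\cdot\nabla\av G-\nu G''+\alpha(t)(1+|\nabla|)G .
\]
The difference $\cL-\cL_1$ has norm $\lesssim\alpha$ from $H^1_xL^2_\theta$ to $L^2$, and from $L^2$ to $H^{-1}_xL^2_\theta$.

\medskip\noindent\textbf{Step 1: the linear estimate.} For $|\sigma|\le2$, set
\[
[H]_\sigma^2=\sum_k|k|_+^{2\sigma}\big(\|H_k\|_{\cX_k}+|k|\|\av{H_k}\|_{\cS_k}\big)^2.
\]
We claim that solutions of $\partial_tH+\cL_1H=\Phi$ satisfy
\begin{equation}\label{frozen}
[H]_\sigma^2\lesssim\|H(t_j)\|_{H^\sigma_xL^2_\theta}^2+\sum_k|k|_+^{2\sigma}\|\cF_k\Phi_k\|_{\cS_k}^2 .
\end{equation}
To see this, apply \eqref{mode} to each mode, with the additional source $i\beta\sum_{l+m=k}\av{H_l}\,l\cdot e\,g_m$. By \eqref{bilinear}, \eqref{C} and Young's inequality, this source contributes $O(\eps_1[H]_\sigma)$, which is absorbed. The same estimate constructs the solution by a Neumann series.

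\medskip\noindent\textbf{Step 2: the density at top order.} Let $\Xi^2=\sum_l|l|^{2N+1}\|r_l\|_{\cS_l}^2$, which is finite since $g$ is smooth. We have $\mathcal B_k=\sum_{l+m=k}r_l\,\xi_{l,m}\cdot e\,g_m$ with $|\xi_{l,m}|\lesssim|l|^N|m|_+^s$. So \eqref{bilinear} and \eqref{C} give
\begin{equation}\label{B}
\sum_k|k|_+\|\cF_k\mathcal B_k\|_{\cS_k}^2\lesssim\eps_1^2\,\Xi^2 .
\end{equation}
Now $\partial_tG+\cL_1G=\mathcal B+\tilde R$, with $\|\tilde R\|_{H^{-1}_xL^2_\theta}\lesssim\alpha E$. The last term of \eqref{energy} gives
\[
\sum_k|k|_+^{-1}\|\cF_k\tilde R_k\|_{\cS_k}^2\lesssim\int_{I_j}\alpha E^2\dd t\le E_*^2 .
\]
Apply \eqref{frozen} with $\sigma=-1/2$ to both choices of $G$. This yields $\Xi\lesssim E_*+\eps_1\Xi$, hence $\Xi\lesssim E_*$.

\medskip\noindent\textbf{Step 3: the corrector.} Let $\partial_tG_1+\cL_1G_1=\mathcal B$ with $G_1(t_j)=0$. The function $G_1$ is real. Since $g$ is smooth, $[G_1]_2$ is finite, which justifies the energy estimate below. By \eqref{frozen} with $\sigma=1/2$ and \eqref{B},
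\[
\|G_1\|_{L^\infty_tL^2}+\nu^{1/2}\|G_1'\|_{L^2_tL^2}+\Big(\int_{I_j}\alpha\|G_1\|_{H^1_xL^2_\theta}^2\dd t\Big)^{1/2}\lesssim\eps_1E_* .
\]
The difference $G_2=G-G_1$ solves
\[
\partial_tG_2+\cL G_2=R-(\cL-\cL_1)G_1,
\]
and the right side has $L^1_tL^2$ norm $\lesssim\eps_1E_*$. We apply Lemma \ref{sym}, noting that $\|\nabla r\|_{L^\infty}+\|\nabla p\|_{L^\infty}\lesssim\alpha$ and $\|g\|_{L^\infty}\lesssim\eps_1$. This gives $E(t)\le(1+C\eps_1)E(t_j)+C\eps_1E_*$, and therefore
\[
E_*\le(1+C\eps_1)E(t_j).
\]
By \eqref{C}, $\nu\int_{I_j}\|g'\|_{L^\infty}^2\dd t\lesssim\eps_1^2$. So the dissipation in Lemma \ref{sym} also gives $\nu^{1/2}\|G'\|_{L^2_tL^2}\lesssim E_*$.

We iterate over $j$ and add the zero mode. The left side of \eqref{H1} is then at most $C\eps(1+C\eps_1)^{j+1}$, which is at most $\frac12\eps_12^{\delta j}$ for $M$ large and $\eps_1$ small.

\subsection{Final estimates}
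We fix $M$, and then $\eps_0$ and $\nu_0$. The left sides of \eqref{H1} and \eqref{H2} are continuous in $T^*$ within each $I_j$. At $T^*=t_j$, their improved bounds follow from the estimates on the earlier intervals. Since \eqref{C} controls $\|g\|_{L^\infty}$ and $\|\nabla_xg\|_{L^\infty}$, the solution is global and satisfies \eqref{H1} and \eqref{H2} for all times.

Estimate \eqref{N1} follows from \eqref{CJ} and $\sqrt\nu t\le j+1$. Estimate \eqref{N2} is Lemma \ref{integr}. For $\nu=0$, the pointwise bound on $\rho$ is \eqref{point}. Finally, $\partial_t(\e^{itk\cdot e}g_k)=\e^{itk\cdot e}\cT_kg_k$ when $\nu=0$, so \eqref{Tm} and Lemma \ref{integr} give \eqref{N3}. This proves Theorem \ref{thmNL} for $\nu\le\nu_0$.

\section{Nonlinear stability with large rotational diffusion}\label{secbig}

Let $\nu\ge\nu_0$, with $\nu_0$ now fixed. Write $\|\cdot\|_N$ for the $H^N(\T^3)$ norm, and assume $\|g\|_N\le\eps_1$. Set
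\[
h=g-r,\qquad D=\nu\|h\|_N^2+\nu^{-1}\|r\|_N^2,
\]
so that $\|g\|_N\|h\|_N\lesssim D$. With $\partial$ ranging over monomials in the $x$-derivatives, define
\[
E^{(0)}=\sum_{|\partial|\le N}\mathcal H(\partial g),\qquad E^{(n)}=\sum_{|\partial|\le N-n}\|\partial_\theta^n\partial g\|_{L^2}^2,\qquad K=\sum_{|\partial|\le N-1}\int\partial p\cdot\nabla\partial r\dd x .
\]

Apply Lemma \ref{sym} to $G=\partial g$. The remainder $R$ is $O(\|g\|_N^2)$ in $L^2$. Since $\av e=0$, its angular mean is $O(\|g\|_N\|h\|_N)$. The multiplier $G/(1+g)+\chi\av G$ differs from a function of $x$ by $O(\|h\|_N)$. Each of the other terms contains $p=\av{eh}$ or one of its derivatives. The right side is therefore $O(\|g\|_N^2\|h\|_N)$, and Poincar\'e's inequality in $\theta$ gives
\[
\dot E^{(0)}\le-c\nu\|h\|_{H^N_xL^2_\theta}^2+C\eps_1D .
\]
For $1\le n\le N$, apart from transport and diffusion, the linear terms in the equation for $\partial_\theta^n\partial g$ have order at most $N$ and contain fewer than $n$ angular derivatives. The nonlinear terms contribute $O(\|g\|_N^2\|h\|_N)$. Hence
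\[
\dot E^{(n)}\le-\nu E^{(n)}+C\nu^{-1}\big(E^{(0)}+\dots+E^{(n-1)}\big)+C\eps_1D .
\]
Finally,
\[
\partial_tp+\tfrac12\nabla\big((1+a)(1+r)\big)+\mathrm{div}\big((1+a)\av{e\otimes e\,h}\big)=-\nu p .
\]
The derivative of $(1+A(r))(1+r)$ is $1-\beta+O(\eps_1)$, and $r$ has mean zero. With $\partial_tr=-\mathrm{div}((1+a)p)$, we obtain
\[
\dot K\le-c\|r\|_N^2+C\nu^2\|h\|_{H^N_xL^2_\theta}^2 .
\]

Choose $b>0$ small in terms of $\nu_0$, and then $\eps_1$ small. The functional
\[
E^{(0)}+b\nu^{-1}K+\sum_{n=1}^Nb^{n+1}E^{(n)}
\]
is equivalent to $\|g\|_N^2$, and its derivative is at most $-cD\le-c'\nu^{-1}\|g\|_N^2$. By continuity, the solution is global and $\|g(t)\|_N\lesssim\eps\,\e^{-ct/\nu}$. This gives \eqref{N1} and \eqref{N2} for $\nu\ge\nu_0$, and completes the proof of Theorem \ref{thmNL}. \qed

\end{document}
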